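\documentclass{amsart}
\usepackage{amsthm,amsmath,amssymb,mathrsfs}
\usepackage[hmargin=2.7cm, vmargin=3cm]{geometry}
\usepackage[all]{xy}

\theoremstyle{plain}
\newtheorem*{thA}{Theorem A}
\newtheorem*{thB}{Theorem B}
\newtheorem*{thC}{Theorem C}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]

\newcommand\pr{\noindent\textit{Proof} : }
\newcommand\Res{\operatorname*{Res}}
\newcommand\Pic{\operatorname{Pic}}
\newcommand\SL{\operatorname{SL}}
\newcommand\ad{\operatorname{ad}}
\newcommand\divi{\operatorname{div}}
\newcommand\reg{_{\mathrm{reg}}}
\newcommand\mo{\smallsetminus}
\newcommand\Z{\mathbb{Z}}
\newcommand\A{\mathbb{A}}
\newcommand\C{\mathbb{C}}
\newcommand\G{\mathbb{G}}
\renewcommand\P{\mathbb{P}}
\renewcommand\O{\mathscr{O}}
\renewcommand\L{\mathscr{L}}
\newcommand\E{\mathscr{E}}
\newcommand\sy{\mathsf{S}}

\begin{document}
\title[Intersections of two quadrics]{Intersections of two quadrics: symplectic completion, twisted tensors and the singular case}
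\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be any smooth $n$-dimensional intersection of two quadrics. We show that the Lagrangian fibration $T^*X\rightarrow\C^n$ extends to a projective flat fibration on a smooth symplectic variety, by adding a subset of codimension $2$ to each fiber, and we describe all the fibers. We deduce that the twisted symmetric tensors form free modules over the algebra of symmetric tensors, and compute their Hilbert series. For singular $X$, we prove that this algebra is polynomial in $n$ quadratic generators exactly when $X$ has finitely many projective automorphisms, with two exceptions.
\end{abstract}
\maketitle

\section{Introduction}
Let $X\subset\P^{n+2}_{\C}$, $n\geq 2$, be an integral complete intersection of two quadrics. Its algebra of symmetric tensors $S(X):=H^0(X\reg,\sy^{\bullet}T_{X\reg})$ is the algebra of regular functions on $T^*X\reg$. For $X$ smooth, Beauville, Etesse, H\"oring, Liu and Voisin \cite{BEHLV} proved that $S(X)$ is a polynomial algebra on $n$ generators of degree $2$, which define a Lagrangian fibration $\Phi:T^*X\rightarrow\C^n$. They also proved that, if $X$ is \emph{general}, a \emph{general} fiber of $\Phi$ is an abelian variety with a subset of codimension $\geq 2$ removed. They left open whether the first of these generality assumptions is needed. We will treat every smooth $X$ and every fiber, then twisted tensors, and finally singular $X$.

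Suppose first that $X$ is smooth, with equations $\sum x_i^2=\sum\mu_ix_i^2=0$, and put $f=\prod(t-\mu_i)$. We will identify the target of $\Phi$ with $B:=H^0(\P^1,\O(n-1))$. To $P\in B$ we attach the double covering $C_P$ of $\P^1$ defined by $z^2=fP$; it has arithmetic genus $n$.

\begin{thA}
Let $X$ be any smooth complete intersection of two quadrics, of dimension $n\geq 2$.

\emph{a)} There is a smooth symplectic variety $M$, containing $T^*X$ as an open subset, on which $\Phi$ extends to a projective and flat Lagrangian fibration $\bar\Phi:M\rightarrow B$. For \emph{every} $P\in B$ we have $\Phi^{-1}(P)=M_P\mo Z_P$, where $M_P:=\bar\Phi^{-1}(P)$ and $Z_P$ is nonempty, of pure codimension $2$ in $M_P$.

\emph{b)} The fiber $\Phi^{-1}(P)$ is smooth if and only if $fP$ has $2n+2$ distinct zeros in $\P^1$. In that case $M_P$ is an abelian variety, quotient of $JC_P$ by a subgroup $(\Z/2)^{n-2}$. It is an \'etale covering of $\Pic^n(C_P)$, and $Z_P$ is the inverse image of the locus $\{h^0\geq 2\}$.

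\emph{c)} For $P\neq 0$, $M_P$ is reduced, and is a finite covering of degree $2^{n+2}$ of the compactified Jacobian of $C_P$, \'etale over the Jacobian. It has two irreducible components if all the zeros of $P$ of odd order are among the $\mu_i$, and is irreducible otherwise.

\emph{d)} The fiber $M_0$ is a disjoint union, for $0\leq j\leq n/2$, of affine bundles of rank $2j$ over the smooth complete intersections $X_j\subset\P^{n+2}$ defined by $\sum_i\mu_i^ax_i^2=0$ for $0\leq a\leq 2j+1$.
\end{thA}

For $m\in\Z$, put $S_m(X):=\bigoplus_k H^0(X,\sy^kT_X(m))$, and
\[F=\frac{\zeta^{m+n-2}(\zeta+1)^2(1-q)(1-q\zeta^2)^2}{(\zeta-1)^{n+1}(1-q\zeta)^{n+3}}\ ,\qquad
\rho=(q\zeta^2)^m\Bigl(\frac{q(\zeta^2-1)}{1-q^2\zeta^2}\Bigr)^2.\]

\begin{thB}
Let $X$ be smooth.

\emph{a)} The $S(X)$-module $S_m(X)$ is zero for $m<0$, and free of rank $2^{n+2}m^n$ for $m>0$. The algebra $\bigoplus_mS_m(X)$ is finitely generated; in particular $\P T^*X$ is a Mori dream space for $n\geq 3$.

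\emph{b)} For $m\geq 0$ and $i\geq 2$ we have $H^i(X,\sy^kT_X(m))=0$. For $m>0$,
\[\sum_k h^0(X,\sy^kT_X(m))\,q^k=\Res_{\zeta=1}\frac{F\,d\zeta}{1-\rho}\ ,\qquad
\sum_k h^1(X,\sy^kT_X(m))\,q^k=\Res_{\zeta=1}\frac{\rho F\,d\zeta}{1-\rho}\ \cdot\]
\end{thB}

Our last result gives the exact range in which the description of $S(X)$ in \cite{BEHLV} remains valid.

\begin{thC}
Let $X$ be any integral complete intersection of two quadrics, of dimension $n\geq 2$. The following conditions are equivalent:

\emph{(i)} $S(X)$ is a polynomial algebra on $n$ generators of degree $2$;

\emph{(ii)} the group of projective automorphisms of $X$ is finite, and the Segre symbol of $X$ is neither $[2,2,1]$ nor $[2,2,2]$.

\noindent When they hold, the generators define a surjective Lagrangian fibration $T^*X\reg\rightarrow\C^n$. Its general fiber is $G\mo Z$, where $G$ is the quotient of a generalized Jacobian by a $2$-torsion subgroup and $\operatorname{codim}Z\geq 2$. For the two excluded symbols, $S(X)$ has transcendence degree $2n$.
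\end{thC}

\subsection{Comments}
1) The closest earlier work is Hitchin's paper \cite{H2}. For smooth $X$, he interprets $\Phi$ through rank $2$ Higgs fields on $\O_{\P^1}\oplus\O_{\P^1}(-1)$, and observes that the general fiber is an unramified covering of an open subset of $JC_P$. This is our starting point, and Proposition \ref{general} for smooth $X$ is a sharpening of that observation. He also suggests that the Spin interpretation of $\Phi$ found in \cite{BHL} could be used to compactify $\Phi^{-1}(0)$; we stay instead in rank $2$. The polynomials $u,v,w$ used below are classical in the study of the Neumann system \cite{Mu}, \cite{B}.

\smallskip
2) For $n=2$ the fibers of $\Phi$ were described in \cite{KL}. For $n=3$, $\Phi$ is a Hitchin fibration \cite{H1}, and a completion is provided by the moduli space of Higgs bundles on a curve of genus $2$.

\smallskip
3) Theorem B\,b) is an analogue of the equivariant Verlinde formula \cite{AGP}, \cite{HL}, and rests on the same principle, vanishing followed by localization. For instance the Hilbert series of $S_1(X)$ is $(5+10q+q^2)/(1-q^2)^2$ for $n=2$, and $(6+20q+6q^2)/(1-q^2)^3$ for $n=3$.

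\smallskip
4) For $n=2$, Kim, Kim and Lee \cite{KKL} have determined when the minimal resolution of $X$ has big tangent bundle (see also \cite{Z}). They found that this happens for the symbol $[2,2,1]$, which is our first exception. We do not compute $S(X)$ when condition (ii) fails.

\subsection{Strategy}
In \S\,\ref{def} we write $X$ and $\Phi$ in a form which makes sense for singular $X$. In \S\,\ref{fibers} we view a covector as a Higgs field on $\O\oplus\O(-1)$ together with a square root of its polar part; this gives the general fiber. Allowing the other bundles of degree $-1$ produces $M$ (\S\,\ref{completion}). Theorem B follows from Kodaira vanishing and the $\C^*$-action on $M$ (\S\,\ref{twisted}). Theorem C reduces to deciding when a generalized Jacobian carries a nonconstant function (\S\,\ref{singular}).

\subsection{Notations}
We work over $\C$; $\P(V)$ is the space of lines in $V$. We fix a coordinate $t$ on $\A^1\subset\P^1$, and identify sections of $\O_{\P^1}(d)$ with polynomials of degree $\leq d$; their zeros are counted in $\P^1$. The Jacobian $JC$ of a singular curve $C$ is $\Pic^0(C)$.

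\section{Definition of $\Phi$}\label{def}
\subsection{A normal form}
Let $f$ be any monic polynomial of degree $n+3$. Let $D\subset\A^1$ be its scheme of zeros, and $r$ the number of its distinct roots. We identify $V:=\C[t]/(f)$ with the space of polynomials of degree $\leq n+2$. We denote by $V_d$ the subspace of those of degree $\leq d$, and by $\tau:V\rightarrow\C$ the coefficient of $t^{n+2}$. The bilinear form $\tau(xy)$ on $V$ is nondegenerate. We put
\[X_f:=\{[x]\in\P(V)\ |\ \tau(x^2)=\tau(tx^2)=0\}=\{[x]\in\P(V)\ |\ x^2\in V_n\}\,.\]
Its Segre symbol is the list of the multiplicities of the roots of $f$.

The differentials of the two equations are dependent at $[x]$ only if $x$ is proportional to $f/(t-\mu)$ for a root $\mu$. For $x=f/(t-\mu)$ we have $x^2=f'(\mu)x$, so $[x]\in X_f$ if and only if $\mu$ is a multiple root, and then $x^2=0$. Thus $X_f$ is a normal, integral complete intersection, smooth at all points where $x^2\neq 0$.

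\begin{prop}\label{normal}
If $X$ is projectively equivalent to some $X_f$ with $r\geq 3$, its group of projective automorphisms is finite. Otherwise this group is infinite, and $X\reg$ carries a nonzero vector field.
\end{prop}
\pr For $X=X_f$ with $r\geq 3$, the identity component of the group fixes three points of the pencil of quadrics, hence all of them. So its elements lift to linear maps preserving both $\tau(x^2)$ and $\tau(tx^2)$. Such a map commutes with $t$, hence is the multiplication by some $a\in V$ with $a^2=1$. There are $2^r$ such elements, which proves the first assertion.

In the other cases it suffices to find a non-scalar endomorphism $\phi$ of $\C^{n+3}$ which, acting as a derivation, preserves the pencil. The induced vector field on $X$ is then nonzero, because $X$ is irreducible and lies in no hyperplane.

If all the quadrics are singular, Kronecker's normal form \cite[Ch.~XII, \S\,6]{G} writes the pencil as the sum of $\sum_{i=1}^dy_i(\alpha x_{i-1}+\beta x_i)$, for some $d\geq 0$, and of a pencil in the variables other than $x_0,\ldots,x_d,y_1,\ldots,y_d$. We let $\phi$ act by $1$ on the $x_i$, by $-1$ on the $y_i$, and by $0$ on the other variables.

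Assume now that the pencil contains a nondegenerate form $Q_1$. If the kernel of some member contains two independent vectors $a,b$, we take $\phi(x)=Q_1(a,x)b-Q_1(b,x)a$. If not, write another member as $Q_1(Ax,x)$. The eigenspaces of $A$ are lines, so we can identify $(\C^{n+3},A)$ with $(V,t)$, where $f$ is the characteristic polynomial of $A$. Since $A$ is self-adjoint, $Q_1(x,y)=\tau(cxy)$ for a unit $c$ of $V$. Every unit of $V$ is a square, so $X\cong X_f$.

It remains to treat $X_f$ with $r\leq 2$. Let $a$ be a monic quadratic polynomial with the same set of roots as $f$. Then $a\frac{d}{dt}$ is a derivation of $V$, and we put $\phi(x)=ax'-\frac n4a'x$. We have $2x\phi(x)=\psi(x^2)$, where $\psi(u)=au'-\frac n2a'u$ preserves $V_n$. So $\phi$ preserves the pencil; it is not scalar since $\phi(1)$ has degree $1$.\qed

\subsection{The map $\Phi$}
From now on $X=X_f$. A point of $T^*X\reg$ is given by a pair $(x,y)\in V^2$ with $[x]\in X\reg$ and $\tau(xy)=0$, modulo
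\begin{equation}\label{gauge}
(x,y)\mapsto(\lambda x,\ \lambda^{-1}y+\ell x)\,,\qquad\lambda\in\C^*,\ \ell\in V_1\,.
\end{equation}
Consider the polynomials $u\in V_n$, $v\in V_{n+1}$, $w\in V_{n+2}$ which represent $x^2$, $xy$, $y^2$. Then
\[v^2-uw=fP\qquad\mbox{with }P\in B\,.\]
The polynomial $P$ is invariant under (\ref{gauge}) and quadratic in $y$. We define $\Phi:T^*X\reg\rightarrow B$ by $\Phi(x,y)=P$.

Suppose that $f$ has simple roots $\mu_i$, and use the coordinates $x_i=x(\mu_i)/\sqrt{f'(\mu_i)}$. Then $u/f=\sum x_i^2/(t-\mu_i)$, and similarly for $v$ and $w$. So $X$ is defined by $\sum x_i^2=\sum\mu_ix_i^2=0$, and taking residues in $P/f=(v^2-uw)/f^2$ gives
\[\frac{P(\mu_i)}{f'(\mu_i)}=\sum_{k\neq i}\frac{(x_iy_k-x_ky_i)^2}{\mu_k-\mu_i}\ \cdot\]
These are the generators $s_i$ of \cite[\S\,7]{BEHLV}, so $\Phi$ is the fibration defined there.

\section{Fibers of $\Phi$}\label{fibers}
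In this section $f$ is arbitrary.

\subsection{Pairs and triples}
A \emph{pair} $(E,\theta)$ consists of a rank $2$ bundle $E$ on $\P^1$, with an isomorphism $\det E\cong\O(-1)$, and a section $\theta$ of $\sy^2E(n+2)\cong(\ad E)(n+1)$; here $\ad E$ is the bundle of traceless endomorphisms. We have $E=\O(-j-1)e_0\oplus\O(j)e_1$, where $j=h^1(E)\geq 0$ is called the \emph{type}. Then
\[\theta=ue_0^2+2ve_0e_1+we_1^2\,,\qquad \deg u\leq n-2j,\quad\deg v\leq n+1,\quad\deg w\leq n+2+2j\,.\]
As an endomorphism $\theta$ has matrix $\left(\begin{smallmatrix}-v&u\\-w&v\end{smallmatrix}\right)$, so $\theta^2=v^2-uw$. The only line subbundle of $E$ of degree $\geq 0$ is $\O(j)e_1$, so the pair is stable if and only if $u\neq 0$. The automorphisms of $E$ of determinant $1$ are
\begin{equation}\label{aut}
e_0\mapsto\lambda e_0+\ell e_1\,,\quad e_1\mapsto\lambda^{-1}e_1\,,\qquad\lambda\in\C^*,\ \deg\ell\leq 2j+1\,.
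\end{equation}

A \emph{triple} $(E,\theta,\xi)$ is a stable pair together with a section $\xi=xe_0+ye_1$ of $E_{|D}$ such that $\theta_{|D}=\xi^2$ in $\sy^2E_{|D}$. It satisfies $\theta^2=fP$ for some $P\in B$. Stable pairs are simple, so their automorphisms are $\pm1$. Since $u\neq 0$ has degree $<\deg f$, we have $\xi\neq 0$; hence triples have no nontrivial automorphism. Comparing (\ref{gauge}) and (\ref{aut}), we see that \emph{the space of triples of type $0$ is the open subset $\{x^2\neq 0\}$ of $T^*X\reg$}. It is the whole of $T^*X$ if $X$ is smooth.

\begin{lem}\label{dim}
Let $P\in B$ and $0\leq j\leq n/2$.

$1)$ The stable pairs of type $j$ with $\theta^2=fP$ depend on at most $n-2j$ parameters.

$2)$ Every section $u$ of $\O(n-2j)$ with simple zeros comes from such a pair, and even from a triple if $u$ is prime to $f$. In particular $\Phi$ is surjective.
\end{lem}
\pr The automorphisms (\ref{aut}) rescale $u$ and add to $v$ an arbitrary multiple of $u$, while $w$ is determined by $u$ and $v$. So the isomorphism class of the pair is determined by $\Delta=\divi(u)$ and by $v_{|\Delta}$, which is a square root of $fP_{|\Delta}$. The square roots of a given element of $\C[t]/(t^a)$ depend on at most $a-1$ parameters, since their constant term is fixed up to sign. So the pairs for which $\Delta$ has $s$ distinct points depend on at most $s+(n-2j-s)$ parameters. This gives 1).

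If $\Delta$ is reduced, choose a square root of $fP_{|\Delta}$, lift it to a section $v$ of $\O(n+1)$, and put $w=(v^2-fP)/u$. If $u$ is a unit in $V$, take for $x$ a square root of $u$, and $y=v/x$.\qed

\subsection{The spectral curve}
Assume that $fP$ is not a square, so that the curve $\pi:C_P\rightarrow\P^1$ is integral. Let $\bar J_P$ be the moduli space of torsion free sheaves $L$ on $C_P$ of rank $1$ and degree $n$, and $J_P$ the open subset of line bundles. By \cite[Proposition 3.6]{BNR}, whose construction works in families, $L\mapsto\pi_*L$ identifies $\bar J_P$ with the moduli space of pairs with $\theta^2=fP$; all these pairs are stable. The type is $h^1(L)=h^0(L)-1$, and $L$ is invertible if and only if $\theta$ vanishes nowhere.

Let $G_P$ be the space of triples lying over $J_P$. The group
\[\Gamma:=\{a\in V\,|\,a^2=1\}/\{\pm1\}\cong(\Z/2)^{r-1}\]
acts on triples by $\xi\mapsto a\xi$.

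\begin{lem}\label{cover}
The map $G_P\rightarrow J_P$ is a $\Gamma$-torsor. The variety $G_P$ has two connected components if all the zeros of odd order of $fP$ are roots of $f$, and is connected otherwise.
\end{lem}
\pr Let $\mu$ be a root of $f$. In the local ring of $D$ at $\mu$ we have $v^2=uw$. Since $\theta(\mu)\neq 0$, one of $u,w$ is a unit, say $u$. The equation $\xi^2=\theta$ then amounts to $x^2=u$, $y=v/x$. This holds also in families, and defines an \'etale double covering. Taking the product over the $r$ roots, and dividing by the automorphism $-1$ of the pair, we get the first assertion.

We count the components over the generic point of $J_P$. The map $(c_1,\ldots,c_n)\mapsto L=\O(\sum c_i)$ is birational from $\sy^nC_P$ to $J_P$. The section of $L$ is $e_1$, and $e_1\wedge\theta(e_1)=\pm u$; so we can take $u=\prod(t-t(c_i))$. Our torsor is obtained by extracting the square roots of the functions $u(\mu)/u(\mu')$. For a set $I$ of roots of $f$ of even cardinality, put $f_I=\prod_{\mu\in I}(t-\mu)$. By Kummer theory, the number of components is the number of such sets $I$ for which
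\[\prod_{\mu\in I}u(\mu)=\prod_{i=1}^nf_I(t(c_i))\]
is a square in $\C(\sy^nC_P)$. This holds if $f_I$ is a square in $\C(C_P)$; the converse follows by fixing general points $c_2,\ldots,c_n$. Finally $f_I$ is a square in $\C(C_P)$ if and only if $f_I$ or $f_IfP$ is a square in $\C(t)$. This means that $I$ is empty, or is the set of zeros of odd order of $fP$.\qed

\begin{prop}\label{general}
Suppose that $P$ has $n-1$ distinct zeros, none of which is a root of $f$. Then $G_P$ is the quotient of $JC_P$ by a $2$-torsion subgroup, and $\Phi^{-1}(P)$ is the complement in $G_P$ of the locus $\{h^0(L)\geq 2\}$, which has codimension $\geq 2$.
\end{prop}
\pr Since $fP$ is not a square, we have $u\neq 0$ on $\Phi^{-1}(P)$, so this fiber is a space of triples. We claim that $\theta$ vanishes nowhere for any triple with $\theta^2=fP$. A zero of $\theta$ outside $D$ would be a double zero of $P$. Suppose that $\theta(\mu)=0$, where $\mu$ is a root of $f$ of multiplicity $e$. Then $\xi(\mu)=0$, so near $\mu$ we have $\theta=(t-\mu)^2\eta^2+(t-\mu)^e\theta_1$ for some local sections $\eta$ of $E$ and $\theta_1$ of $\sy^2E$. Thus $v^2-uw$ vanishes at $\mu$ to order $\geq\min(e+2,2e)>e$, a contradiction.

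Therefore $\Phi^{-1}(P)$ is the locus of type $0$ in $G_P$. Its complement has codimension $\geq 2$ by Lemma \ref{dim}. By Lemma \ref{cover}, $G_P$ is a connected covering of $J_P\cong JC_P$, whose group is killed by $2$. Multiplication by $2$ on $JC_P$ is a Galois covering with group $JC_P[2]$, and it induces multiplication by $2$ on the fundamental group. Hence it factors through $G_P$, which is thus the quotient of $JC_P$ by a subgroup of $JC_P[2]$.\qed

\section{The completion}\label{completion}
In this section and the next one $X$ is smooth, so $D$ is reduced and $\Gamma\cong(\Z/2)^{n+2}$. Let $\mathscr N$ be the stack of stable pairs; it is a $\{\pm1\}$-gerbe over its coarse moduli space $N$. By \cite{N}, $N$ is quasi-projective, and the map $N\rightarrow H^0(\O(2n+2))$ given by $\theta^2$ is proper. We define $M$ as the stack of triples, and put $\bar\Phi(E,\theta,\xi)=\theta^2/f\in B$.

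\begin{prop}\label{smooth}
$M$ is a smooth quasi-projective scheme of pure dimension $2n$. The map $M\rightarrow N$ is finite, and $\bar\Phi$ is projective.
\end{prop}
\pr Restriction to $D$ gives a cartesian diagram
\[\xymatrix{M\ar[r]\ar[d]&[V^2/\SL_2(V)]\ar[d]^{\xi\mapsto\xi^2}\\ \mathscr N\ar[r]^-{\mathrm{res}}&[\sy^2_V(V^2)/\SL_2(V)]\,.}\]
The right vertical arrow is finite, because $D$ is reduced. Since triples have no nontrivial automorphism, $M$ is an algebraic space. It is proper and quasi-finite over $N$, hence finite. So $M$ is a quasi-projective scheme and $\bar\Phi$ is projective.

Note that $\O(n+1)(-D)\cong K:=K_{\P^1}$. The deformations of a pair with prescribed restriction to $D$ are governed by the complex
\[(\ad E)(-D)\xrightarrow{\ [\theta,\,\cdot\,]\ }\ad E\otimes K\]
placed in degrees $0$ and $1$; the obstructions lie in its $\mathbb H^2$ (see \cite{BR}, \cite{Ma}). By Serre duality, $\mathbb H^2$ is dual to the space of sections of $\ad E$ commuting with $\theta$, which is zero by stability. Therefore $\mathrm{res}$ is smooth, of relative dimension $\chi(\ad E\otimes K)-\chi((\ad E)(-D))=3n+3$. The stack $[V^2/\SL_2(V)]$ is smooth of dimension $-(n+3)$, so $M$ is smooth of dimension $2n$.\qed

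\subsection{Proof of Theorem A\,a)}
By Lemma \ref{dim}, the locus of type $j$ in $M_P$ has dimension $\leq n-2j$. Since $M$ is smooth of dimension $2n$, it follows that $\bar\Phi$ is flat, and that its fibers are local complete intersections of pure dimension $n$. The locus of type $0$ in $M$ is $T^*X$. Its complement $Z_P$ in $M_P$ has codimension $\geq 2$, and is nonempty by Lemma \ref{dim} with $j=1$.

Let $\E$ be the universal bundle on $M\times\P^1$. Since $\chi(E)=1$, its derived direct image on $M$ is locally represented by a map $\O^{a+1}\rightarrow\O^a$. The set $Z_P$ is the locus in $M_P$ where this map is not surjective, so each of its components has codimension $\leq 2$.

In particular $M\mo T^*X$ has codimension $2$, and $M$ is irreducible. The symplectic form of $T^*X$ extends to a closed $2$-form on $M$. Its $n$-th power has no zero in codimension $1$, hence no zero at all. Finally $\bar\Phi$ is Lagrangian because $\Phi$ is \cite{BEHLV}.\qed

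\subsection{Proof of Theorem A\,b) and c)}
Let $P\neq 0$. Since $f$ has more simple zeros than $P$ has zeros, $fP$ is not a square. The map $M_P\rightarrow\bar J_P$ is finite, and $\bar J_P$ is integral of dimension $n$ because $C_P$ lies on a smooth surface \cite{AIK}. Hence the smooth open subset $G_P$ is dense in $M_P$. Being Cohen-Macaulay, $M_P$ is therefore reduced, and c) follows from Lemma \ref{cover}.

If $fP$ has simple zeros, $M_P=G_P$ and we apply Proposition \ref{general}. The kernel of $JC_P\rightarrow M_P$ has order $2^{2n}/2^{n+2}=2^{n-2}$.

Suppose on the contrary that $fP$ vanishes to order $\geq 2$ at some $p\in\P^1$ (we allow $P=0$). By Lemma \ref{dim} there is a pair of type $0$ with $\theta^2=fP$, such that $u$ has a simple zero at $p$. From $v^2-uw=fP$ we get $v(p)=0$, then $w(p)=0$. A degenerate binary quadratic form is a square, so the pair comes from a point of $\Phi^{-1}(P)$. For any tangent vector to $T^*X$ at this point,
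\[f\,\delta P=2v\,\delta v-u\,\delta w-w\,\delta u\]
vanishes at $p$. If $p\in D$ it vanishes to order $\geq 2$, because $\xi(p)=0$ implies $\delta\theta(p)=0$. In both cases $\delta P(p)=0$. So the differential of $\Phi$ is not surjective, and the fiber is singular at this point.\qed

\section{Twisted symmetric tensors}\label{twisted}
\subsection{The determinant bundle}
Let $\L:=(\det R\Gamma(\P^1,\E))^{-1}\in\Pic(M)$. For a triple of type $0$ we have $H^1(E)=0$ and $H^0(E)=\C e_1$, and $s\mapsto\xi\wedge s$ maps $H^0(E)$ onto the line $\C x\subset V$. So $\L_{|T^*X}$ is the pull back of $\O_X(1)$. Since $M\mo T^*X$ has codimension $2$, we get
\[S_m(X)=H^0(M,\L^m)\,.\]

\begin{lem}\label{ample}
$\L$ is relatively ample over $B$, and $\chi(M_P,\L^m)=2^{n+2}m^n$ for a smooth fiber $M_P$.
\end{lem}
\pr Let $\nu:M_P\rightarrow J_P$ be the projection. Let $p_i\in C_P$ be the point above $\mu_i$, and let $\Theta_i\subset J_P$ be the theta divisor $\{L\,|\,h^0(L(-p_i))>0\}$. On $\Phi^{-1}(P)$, the section $x_i$ of $\L$ vanishes if and only if $u(\mu_i)=0$, that is, $L\in\Theta_i$. For $k\neq i$, the function $(x_i/x_k)^2$ is a constant multiple of
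\[\frac{u(\mu_i)}{u(\mu_k)}=\prod_l\frac{t(c_l)-\mu_i}{t(c_l)-\mu_k}\ ,\]
whose divisor on $J_P$ is $2\Theta_i-2\Theta_k$. Hence $\divi(x_i)=\nu^*\Theta_i$. So $\L_{|M_P}$ is ample, and $\chi(M_P,\L^m)=m^n\deg\nu$.

Let $\mathscr H$ be the pull back to $M$ of an ample line bundle on $N$; it is ample and $\Gamma$-invariant. We have $\Pic(M)=\Pic(X)$, and $[x]\mapsto[x^2]$ identifies $X/\Gamma$ with $\P(V_n)$. Taking norms, we see that $\mathscr H^{|\Gamma|}\cong\L^a$ for some $a\in\Z$. Restriction to $M_P$ shows that $a>0$.\qed

\subsection{Proof of Theorem B\,a)}
For $m<0$, a section of $\L^m$ vanishes on all smooth fibers, hence is zero. Let $m>0$. Since $K_M$ is trivial, the relative Kodaira vanishing theorem gives
\begin{equation}\label{kod}
H^i(M,\L^m)=0\qquad\mbox{for }i>0\,.
\end{equation}
As $\bar\Phi$ is flat, $\bar\Phi_*\L^m$ is then locally free, of rank $2^{n+2}m^n$. So $S_m(X)$ is a finitely generated graded projective module over $\O(B)=S(X)$, hence is free. The algebra $\bigoplus_mS_m(X)$ is finitely generated because $\L$ is relatively ample. For $n\geq 3$, $\Pic(X)$ is generated by $\O_X(1)$, so this algebra is the Cox ring of $\P T^*X$.\qed

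\subsection{The action of $\C^*$}
We let $c\in\C^*$ act on $M$ by $(E,\theta,\xi)\mapsto(E,c^2\theta,c\xi)$. This does not change $E$, so $\E$ and $\L$ are equivariant. We assign the character $c^d$ to a section which is homogeneous of degree $d$, and we put $q=c^2$. An element of $H^0(X,\sy^kT_X(m))$ has degree $k+m$ in $x$ and $k$ in $y$, so its character is $c^mq^k$.

After applying (\ref{aut}) with $\lambda=c^{-1}$ and $\ell=0$, the action reads
\[(u,v,w;x,y)\mapsto(u,qv,q^2w;x,qy)\,.\]
Letting $q$ tend to $0$, we see that the fixed points are the triples $(u,0,0;x,0)$. Those of type $j$ form the variety $\{[x]\,|\,x^2\in V_{n-2j}\}$, which is the variety $X_j$ of Theorem A\,d). A point of $X_j$ has at most $n-2j$ zero coordinates, because $u\neq 0$. By the Vandermonde determinant, $X_j$ is therefore a smooth complete intersection of dimension $n-2j$.

Let $\zeta$ be the class of $\O_{X_j}(1)$, with trivial action. Since $x$ has character $c$, the restriction of $\E$ to $X_j\times\P^1$ is $(\Lambda\boxtimes\O(-j-1))\oplus(\Lambda^{-1}\boxtimes\O(j))$, with $\Lambda=c\zeta$. Write $\chi$ for the direct image along $\P^1$ in equivariant $K$-theory. On $X_j$ we get
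\[\L=\Lambda^{2j+1}=cq^j\zeta^{2j+1}\,,\qquad\chi(\ad\E)=1-2j\Lambda^2+(2j+2)\Lambda^{-2}\,.\]
The proof of Proposition \ref{smooth} gives $T_M=-\chi(\ad\E)+c^{-2}\chi(\ad\E\otimes K)+c^{-1}\chi(\E_{|D})$. By Serre duality,
\[\Omega^1_M=-\chi(\ad\E)^*-q\,\chi(\ad\E)+(n+3)\,c\,(\Lambda+\Lambda^{-1})\]
on $X_j$. Removing the part of weight $0$, we obtain the class of the conormal bundle of $X_j$:
\begin{equation}\label{conormal}
N_j^*=q\bigl((n+3)\zeta-1-(2j+2)\zeta^2\bigr)+2j\,q^2\zeta^2+2j\,q^{-1}\zeta^{-2}\,.
\end{equation}

\subsection{Proof of Theorem A\,d)}
The map $\bar\Phi$ is proper and homogeneous of positive degree, so $M_0$ is the set of points which have a limit for $c\rightarrow\infty$. By (\ref{conormal}), the part of negative weight of $N_j^*$ has rank $2j$. The assertion is then the Bia\l ynicki-Birula decomposition \cite{BB}.\qed

\subsection{Proof of Theorem B\,b)}
Let $m>0$. We apply the localization theorem in equivariant $K$-theory \cite{T} to $\L^m$, push forward to $B$, and take Hilbert series. In view of (\ref{kod}), this gives an equality of rational functions
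\[\sum_kh^0(X,\sy^kT_X(m))\,q^k=\sum_{0\leq j\leq n/2}\chi\Bigl(X_j,\ \frac{q^{jm}\zeta^{(2j+1)m}}{\lambda_{-1}(N_j^*)}\Bigr)\,,\]
where $\lambda_{-1}=\sum(-1)^i\wedge^i$. From (\ref{conormal}) we find
\[\frac1{\lambda_{-1}(N_j^*)}=\frac{(1-q)(1-q\zeta^2)^2}{(1-q\zeta)^{n+3}}\Bigl(\frac{q\zeta^2}{1-q^2\zeta^2}\Bigr)^{2j}.\]
On the other hand, the Koszul resolution of $\O_{X_j}$ gives, for any rational function $g$ regular at $1$,
\[\chi(X_j,g(\zeta))=\Res_{\zeta=1}\ g(\zeta)\,\frac{(1-\zeta^{-2})^{2j+2}}{(1-\zeta^{-1})^{n+3}}\,\frac{d\zeta}\zeta\ \cdot\]
So the $j$-th term of the sum is $\Res_{\zeta=1}\rho^jF\,d\zeta$. This residue is zero for $2j>n$, so we can sum over all $j\geq 0$, and we obtain the formula for $h^0$. Since $N_0^*=qT_X$, the term $j=0$ is $\sum_k\chi(X,\sy^kT_X(m))q^k$. The formula for $h^1$ will thus follow from the vanishing of $H^i$ for $i\geq 2$, which we now prove for $m\geq 0$.

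Put $T=T_{\P(V)|X}$. The line bundles $\O_X(b)$, $b\geq 0$, have no higher cohomology. By the Euler sequence, the same holds for $\sy^kT(a)$ when $a\geq 0$, and the sections of this bundle are represented by polynomials of bidegree $(k+a,k)$ in $(x,y)$. The normal sequence of $X$ gives an acyclic resolution
\[0\rightarrow\sy^kT_X(m)\rightarrow\sy^kT(m)\rightarrow\sy^{k-1}T(m+2)^{\oplus2}\rightarrow\sy^{k-2}T(m+4)\rightarrow 0\,.\]
It remains to see that the last map is surjective on global sections. Up to a scalar, one of its components is induced by $\sum x_i\,\partial/\partial y_i$, from bidegree $(k+m+1,k-1)$ to bidegree $(k+m+2,k-2)$. This is the raising operator, from weight $m+2$ to weight $m+4$, of a finite-dimensional representation of $\mathfrak{sl}_2$. It is therefore surjective.\qed

\section{Proof of Theorem C}\label{singular}
If $X\reg$ has a nonzero vector field, $S(X)$ is not generated in degree $2$. By Proposition \ref{normal} we can therefore assume that $X=X_f$ with $r\geq 3$. Let $f_0$ be the product of the $t-\mu$ over the distinct roots of $f$, and $f_1$ the product over the roots of odd multiplicity.

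Let $P$ be as in Proposition \ref{general}, and of degree exactly $n-1$. The normalization $\widetilde C_P$ of $C_P$ is defined by $\tilde z^2=f_1P$. It is rational if and only if $\deg f_1+n-1=2$. Since $r\geq 3$, this happens exactly for the symbols $[2,2,1]$ and $[2,2,2]$.

\subsection{Characters of $JC_P$}
Let $\varphi$ be a nontrivial homomorphism from $JC_P$ to $\G_a$ (resp.\ $\G_m$). The image of the Abel map, defined on the smooth locus of $C_P$, generates $JC_P$. Composing it with $\varphi$, we get a nonconstant regular (resp.\ invertible) function $g$ on this smooth locus. The form $dg$ (resp.\ $dg/g$) is the pull back of an invariant form, hence belongs to
\[H^0(C_P,\omega_{C_P})=\{R(t)\,dt/z\ |\ \deg R\leq n-1\}\,.\]
In particular it is anti-invariant under the involution $\sigma:z\mapsto-z$.

\begin{lem}\label{add}
There is no nontrivial homomorphism $JC_P\rightarrow\G_a$.
\end{lem}
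\pr Subtracting a constant from $g$, we can assume that $\sigma^*g=-g$. Write $g=Sf_0P/z$ with $S\in\C(t)$. Let $\mu$ be a zero of $fP$, of order $e$; we measure orders on the branches of $C_P$ above $\mu$ by the exponent of $t-\mu$. Since $dg=R\,dt/z$, the nonconstant terms in the expansion of $g$ have order $\geq 1-e/2$. The constant term has order $0\geq 1-e/2$ if $e\geq 2$, and vanishes if $e=1$ because $\sigma^*g=-g$. As $f_0P/z$ has order exactly $1-e/2$, $S$ is regular at $\mu$. It is clearly regular at the other points of $\A^1$, so it is a polynomial. At infinity $g$ is bounded, while $f_0P/z$ grows like $t^{r-2}$. Since $r\geq 3$, we get $S=0$, a contradiction.\qed

\begin{lem}\label{mult}
Assume that the curves $\widetilde C_P$ are not rational. For $P$ in a Zariski dense subset of $B$, there is no nontrivial homomorphism $JC_P\rightarrow\G_m$.
\end{lem}
\pr For a root $\mu$ of $f$ of even multiplicity, let $\mu^\pm$ be the two points of $\widetilde C_P$ above $\mu$, and let $\delta_\mu:=[\mu^+-\mu^-]\in J\widetilde C_P$. The function $g\,\sigma^*g$ is constant. So the divisor of $g$ on $\widetilde C_P$ is anti-invariant; it is also nonzero, and supported above $D$. It thus gives a nontrivial relation $\sum a_\mu\delta_\mu=0$, with $a_\mu\in\Z$.

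Fix a polynomial $P_1$ of degree $n-2$, prime to $f$ and with simple roots, and take $P=(t-p)P_1$. It suffices to show that the $\delta_\mu$ are independent over $\Z$ for all but countably many $p$.

The curves $\tilde z^2=(t-p)f_1P_1$ form a smooth family over $U:=\{p\in\A^1\,|\,f_1(p)P_1(p)\neq 0\}$. Note that $U$ contains the roots $\mu$ of even multiplicity. Let $U'\rightarrow U$ be the covering defined by the equations $\eta_\mu^2=\mu-p$, one for each such root. It is a smooth irreducible curve, and its Galois group changes the signs of the $\eta_\mu$ independently. Over $U'$ the points $\mu^\pm$ are given by $\tilde z=\pm\eta_\mu\sqrt{f_1(\mu)P_1(\mu)}$, so the $\delta_\mu$ are sections of the relative Jacobian.

Suppose that $\sum a_\mu\delta_\mu$ vanishes identically on $U'$, with $a_\mu\neq 0$ for some $\mu$. Changing the sign of $\eta_\mu$ alone gives $2a_\mu\delta_\mu=0$. So $\delta_\mu$ is a torsion section of an abelian scheme. It vanishes at the points where $\eta_\mu=0$, hence everywhere, since the torsion subschemes are \'etale. But two distinct points of a curve of positive genus are not linearly equivalent. This contradiction shows that each nontrivial relation holds for only finitely many $p$.\qed

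\subsection{End of the proof}
Assume that the symbol is neither $[2,2,1]$ nor $[2,2,2]$. The regular functions on an algebraic group are those of its largest affine quotient \cite[Theorem 1]{Br}. A nontrivial connected commutative affine group maps onto $\G_a$ or $\G_m$. So Lemmas \ref{add} and \ref{mult} give $\O(JC_P)=\C$ for a dense set of $P$. By Proposition \ref{general} and the Hartogs principle, we then have $\O(\Phi^{-1}(P))=\C$.

Let $s\in S(X)$, and let $Y\subset B\times\C$ be the closure of the image of $(\Phi,s)$. The image contains a dense open subset of $Y$, and has exactly one point above each $P$ in a dense set. Hence $Y\rightarrow B$ is birational, and $s$ is the pull back of a rational function on $B$. This function has no pole because $\Phi$ is surjective (Lemma \ref{dim}). Thus $S(X)=\O(B)$, which proves (i). The Poisson bracket of two generators has degree $3$, hence is zero; so $\Phi$ is Lagrangian. Its general fiber is given by Proposition \ref{general}.

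Assume finally that the symbol is $[2,2,1]$ or $[2,2,2]$. Then $\widetilde C_P$ is rational, so $JC_P$ and $G_P$ are affine, and $\O(\Phi^{-1}(P))$ has transcendence degree $n$. Let $\Bbbk$ be an algebraic closure of $\C(B)$. It is abstractly isomorphic to $\C$, and such an isomorphism preserves the multiplicities of the roots of $f$; so the same conclusion holds for the geometric generic fiber of $\Phi$. By flat base change, the algebra of functions of this fiber is $S(X)\otimes_{\O(B)}\Bbbk$. Therefore $S(X)$ has transcendence degree $2n$ over $\C$, and (i) fails.\qed

\end{document}
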